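\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cac}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\ct}{\mathcal T}
\newcommand{\der}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
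\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rough Volterra equations]{Rough Volterra equations: global solutions under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Volterra equations driven by a $\ga$-H\"older signal, with a coefficient $\si(t,u,y)$ which need not be a product and may have a singularity $(t-u)^{-\al}$. All exponents $0\le\al<\ga<1$ are allowed. Set $p=(1-\al)/(\ga-\al)$. Given $\lfloor p\rfloor$ levels of iterated integrals and a bounded coefficient of H\"older class $\cac^\nu$ in $y$, a global solution exists if $\nu>p-1$ and is unique if $\nu>p$. It grows at most like the $p$-th power of the size of the signal. For every non-integer $p$, examples show that none of these three exponents can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the equation
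\begin{equation}\label{eq:volterra}
y_t=a_t+\int_0^t\si(t,u,y_u)\,dx_u,\qquad t\in[0,T].
\end{equation}
Here $x$ is a $\ga$-H\"older path in $\R^n$ and $a$ is a given path in $\R^d$. The coefficient $\si$ takes values in $\R^{d,n}$, is bounded in $y$, and may blow up like $(t-u)^{-\al}$ on the diagonal. We assume $0\le\al<\ga<1$ and set
\begin{equation}\label{eq:p}
\rho=\ga-\al,\qquad p=\frac{1-\al}{\ga-\al},\qquad N=\lfloor p\rfloor .
\end{equation}

\smallskip

The rough path study of (\ref{eq:volterra}) goes back to Deya and Tindel \cite{DT1}. They obtained global solutions for a regular $\si$ when $\ga>1/2$, and for $\si=(t-u)^{-\al}\psi(y)$ when $\rho>1/2$. For a regular $\si$ and $1/3<\ga\le1/2$ their solution is only local. Later work has concentrated on products $\si=k(t,u)f(y)$. Regular convolution kernels are treated in \cite{DT2}. Pr\"omel and Trabs \cite{PT} handle singular convolution kernels in a range which reads $p<3$ in our notation. Bayer, Friz, Gassiat, Martin and Stemper \cite{BFGMS} treat a Brownian signal and a fractional kernel with regularity structures. The theory of Volterra rough paths covers $\rho>1/3$ in \cite{HT}, then $\rho>1/4$ in \cite{HTW}, and finally all $\rho>0$ in the work of Bruned and Katsetsiadis. Their result \cite[Theorem 3.7]{BK} gives existence and uniqueness on $[0,T]$ from $\lfloor1/\rho\rfloor$ levels of iterated integrals, for $f$ with $\lfloor1/\rho\rfloor+1$ bounded derivatives.

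\smallskip

Well-posedness for sufficiently smooth products is therefore known for all $\al<\ga$. We work in the same range, allow coefficients which are not products, and determine how smooth $\si$ has to be and how large the solution can get. Let $\nu$ be the H\"older regularity of $\si$ in $y$, and let $M\ge1$ bound the H\"older seminorm of $a$ and the homogeneous norm of the first $N$ iterated integrals of $x$. Theorems \ref{thm:main} and \ref{thm:sharp} give the following.

\smallskip\noindent
{\it (i) Existence and growth:} If $\nu>p-1$, there is a solution on $[0,T]$, and every solution satisfies
$$|y_t-y_s|\le C\big(M|t-s|^{\ga-\al}+M^p|t-s|^{1-\al}\big).$$

\smallskip\noindent
{\it (ii) Uniqueness:} If $\nu>p$, the solution is unique and is the limit of an Euler scheme. It is a Lipschitz function of the data, with constant $\exp(CM^{1/\rho})$.

\smallskip\noindent
{\it (iii) Optimality:} For each pair $(\al,\ga)$ with $p\notin\N$, uniqueness fails below $\nu=p$, existence fails below $\nu=p-1$, and the growth $M^p$ is attained.

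\smallskip

For instance, if $\ga=0.86$ and $\al=0.8$, the theorem of \cite{BK} uses 16 levels and 17 derivatives. We use 3 levels and any $\nu>10/3$, and no $\nu<10/3$ will do. For $\al=0$ we find that the local solution of \cite{DT1} is global, with no further hypothesis. For rough differential equations, where $p=1/\ga$, the thresholds $p-1$ and $p$ and the growth bound are classical; see Davie \cite{Da} and \cite[Chapter 10]{FV}. To our knowledge (i)--(iii) are new for singular kernels, even for products. We do not settle the endpoints $\nu=p-1$ and $\nu=p$. Our iterated integrals are also organized differently from those of \cite{HT,BK}, and we do not prove that the two notions are equivalent.

\smallskip

The proof has to overcome the obstruction described in \cite[Section 5.3]{DT1}: an increment of $y$ depends on the whole past, and the estimates for composition with $\si$ are superlinear in the norm of that past. We use these nonlinear estimates only on intervals of length at most $\ell$, where $\ep=M\ell^\rho$ is a small constant. Each such interval contributes $O(\ep\ell^\al)$ to the integrals $\int g(y)\,dx$. Over a longer interval $I$ the triangle inequality then gives $O(\ep\ell^{\al-1}|I|)$. The kernel turns this linear growth into an increment of order $\ep(h/\ell)^{1-\al}$ over a time $h$. For $h\le\ell$ this is small, however long the past is, and so the estimate reproduces itself with the same $\ell$.

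Several ingredients are borrowed. The use of an Euler scheme and of oscillating counterexamples follows \cite{Da}. The tree expansions are those of \cite{Gu2}, and the number of levels comes from the power counting of \cite{Ha}. Our sewing and kernel estimates are one-dimensional forms of the reconstruction and Schauder theorems of \cite{Ha}; see also \cite{BCZ}. Treating small and large scales separately is the principle behind the a priori bounds of \cite{CMW,CFW} for singular PDEs. For the scalar generalized parabolic Anderson model, such bounds were recently proved in the whole subcritical range \cite{ES} by a comparison principle, which is not available for (\ref{eq:volterra}).

\smallskip

Section \ref{sec:alg} introduces the integration tools. Section \ref{sec:general} contains the main theorem, and Section \ref{sec:cases} applies it to Young, rough and Brownian signals. Section \ref{sec:sharp} gives the counterexamples. Three technical lemmas are proved in the Appendix.

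\smallskip

We end with some notation. A linear change of time reduces the problem to $T=1$, which we assume from now on. For $\nu=m+\ka$ with $m\in\N=\{0,1,\dots\}$ and $\ka\in(0,1]$, the space $\cac_b^\nu$ consists of the bounded functions with $m$ bounded derivatives, the last one being $\ka$-H\"older. We set $E^\nu=\cac_b^\nu(\R^d;\R^{d,n})$ and write $g_i$ for the $i$-th column of $g\in E^\nu$. Unless stated otherwise, the constants in $\lesssim$ depend only on the exponents, the dimensions, and the norms of $k,f,\chi$ in Hypothesis \ref{hyp} below. We often use
$$\al+p\rho=1,\qquad \al+N\rho\le1<\ga+N\rho .$$

\section{Algebraic integration}\label{sec:alg}

\subsection{Increments}

For functions $g$ and $A$ of one and two time variables, with values in a Banach space, set
$$(\der g)_{st}=g_t-g_s,\qquad(\der A)_{sut}=A_{st}-A_{su}-A_{ut}.$$
We write $\norm{A}_\mu=\sup_{s\ne t}|A_{st}|/|t-s|^\mu$ and $\norm{g}_\mu=\norm{\der g}_\mu$, and $\cac_1^\mu$ is the space of $\mu$-H\"older paths. On an interval $I$ we use the seminorm
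$$[g]_I=|I|^\ga\sup_{u\ne v\in I}\frac{|(\der g)_{uv}|}{|v-u|^\ga},$$
which dominates the oscillation of $g$ on $I$. We need the sewing lemma in the following standard form; see \cite{Gu} and the proof of \cite[Lemma 4.2]{FH}.

\begin{lemma}\label{lem:sewing}
Let $D\subset[0,1]$, $\ell>0$ and $\mu>1$. Assume that $|(\der A)_{sut}|\le L|t-s|^\mu$ for all $s<u<t$ in $D$ with $t-s\le\ell$. Then, for $s<t$ in $D$ with $t-s\le\ell$ and any partition $\Pi\subset D$ of $[s,t]$,
$$\Big|\sum_{[u,v]\in\Pi}A_{uv}-A_{st}\Big|\le c_\mu L|t-s|^\mu .$$
If $D=[0,1]$, the Riemann sums of $A$ converge to the increments of a path as the mesh tends to $0$.
\end{lemma}

\subsection{Singular integrals}

Let $V$ be a Banach space. We denote by $\ck^{\be,\be'}(V)$ the space of continuous maps $K:\{0\le u<t\le1\}\to V$ with continuous derivatives $\partial_tK$, $\partial_uK$, $\partial_t\partial_uK$, such that
$$|\partial_u^jK(t,u)|\le C(t-u)^{-\be-j},\qquad|\partial_t\partial_u^jK(t,u)|\le C(t-u)^{-1-\be'-j},\qquad j=0,1 .$$
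The best constant $C$ is the norm of $K$. We abbreviate $\ck^\be=\ck^{\be,\be}$.

Let $\be<\ga$, and let $g$ be a $\ga$-H\"older path in a Banach space paired with $V$ by a bounded bilinear map. For $b<c<t$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int_b^cK(t,u)\,dg_u=K(t,b)(\der g)_{bc}+\int_b^c\partial_uK(t,u)(\der g)_{uc}\,du .
\end{equation}
By dominated convergence this has a limit as $c\uparrow t$, given by the same formula with $c=t$. We set $(Kg)_t=\int_0^tK(t,u)\,dg_u$.

\begin{hypothesis}\label{hyp}
There is $\eta\in(1-\ga,1)$, with $\eta\ge\rho$, such that $a\in\cac_1^\eta$ and
$$\si_i(t,u,y)=k_i(t,u)f_i(u,y)+\chi_i(t,u,y),\qquad i=1,\dots,n,$$
where $k_i\in\ck^\al(\R)$, the map $f:[0,1]\to E^\nu$ is continuously differentiable, and $\chi\in\ck^{\ga-\eta}(E^\nu)$. If $\al=0$, we require $k_i\equiv1$ and $\eta>\ga$.
\end{hypothesis}

\begin{remark}\label{rem:examples}
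Only the leading part of $\si$ on the diagonal has to be a product. Finite sums of products are included, by repeating coordinates of $x$. If $\al>0$ and $p<2$, every $\si\in\ck^\al(E^\nu)$ is allowed, with $\eta=\rho$ and $f=0$. For any $p$ one may take $\si=(t-u)^{-\al}\psi(t,u,y)$ with $\psi:[0,1]^2\to E^\nu$ twice continuously differentiable. In that case $f(u)=\psi(u,u)$ and $\chi\in\ck^{\al-1}$.
\end{remark}

Put $\al'=\al$ if $\al>0$, and $\al'=\ga-\eta<0$ if $\al=0$. Then $\ga-\eta\le\al'\le\al$, so $k_i$, $\chi$ and $\si$ all belong to $\ck^{\al,\al'}$.

\begin{lemma}\label{lem:kernel}
Let $s<t$, $h=t-s$ and $I_j=[t-2^jh,t]\cap[0,1]$. Let $J$ be the first $j\ge1$ with $2^jh\ge t$. If $K$ has norm at most $1$ in $\ck^{\be,\be'}$, with $\be<\ga$, then
\begin{equation}\label{eq:kernel}
|\der(Kg)_{st}|\lesssim h^{-\be}[g]_{I_1}+h\sum_{j=2}^J(2^jh)^{-1-\be'}[g]_{I_j}.
\end{equation}
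If $(\be,\be')=(\al,\al')$ and $[g]_{I_j}\le L|I_j|^\ze+L'|I_j|$ for $1\le j\le J$, with $\ze\in(0,1]$, then
\begin{equation}\label{eq:schauder}
|\der(Kg)_{st}|\lesssim Lh^{\ze-\al}+L'h^{1-\al}.
\end{equation}
\end{lemma}

\begin{proof}
With $b=\min I_1$ we have
$$\der(Kg)_{st}=\int_b^tK(t,u)\,dg_u-\int_b^sK(s,u)\,dg_u+\int_0^b\big(K(t,u)-K(s,u)\big)\,dg_u .$$
By (\ref{eq:ibp}) and $h\le|I_1|\le2h$, the first two terms are $\lesssim h^{-\be}[g]_{I_1}$. On $I_j\setminus I_{j-1}$ we have $2^{j-2}h\le s-u\le t-u\le2^jh$. There $K(t,u)-K(s,u)$ is $\lesssim h(2^jh)^{-1-\be'}$ and its derivative in $u$ is $\lesssim h(2^jh)^{-2-\be'}$. Applying (\ref{eq:ibp}) on each of these intervals proves (\ref{eq:kernel}). Since $2^Jh\le2$, the definition of $\al'$ gives
\begin{equation}\label{eq:geom}
\sum_{j=1}^J(2^jh)^{-\al'}\lesssim h^{-\al}.
\end{equation}
Together with $|I_j|^\ze\le h^{\ze-1}2^jh$, this yields (\ref{eq:schauder}).
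\end{proof}

\subsection{Lifts of the signal}

Let $\ct$ be the set of rooted trees with at most $N$ vertices, coloured by $\{1,\dots,n\}$ and taken up to isomorphism. A tree $\tau$ has $|\tau|$ vertices and $S(\tau)$ automorphisms. We write $[\tau_1,\dots,\tau_m]_i$ for the tree obtained by attaching $\tau_1,\dots,\tau_m$ to a new root of colour $i$, and $\bullet_i$ when $m=0$. A \emph{trunk} of $\tau$ is a connected set of vertices containing the root. The notation $\vt\subseteq\tau$ means that $\vt$ is a trunk, and $\tau\setminus\vt$ is then the forest formed by the other vertices. A quantity indexed by a forest is the product over its trees, and equals $1$ for the empty forest.

\begin{definition}\label{def:lift}
A lift of $x$ is a family of real numbers $X^\tau_{st}$, for $\tau\in\ct$ and $s,t\in[0,1]$, with the following properties. First, $X^{\bullet_i}=\der x^i$, each path $X^\tau_{s\cdot}$ is $\ga$-H\"older, and
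$$\tn{X}:=\max_{\tau\in\ct}\norm{X^\tau}_{\al+|\tau|\rho}^{1/|\tau|}<\infty .$$
Second, set $Z^\tau_{st}=\der(k_iX^\tau_{s\cdot})_{st}$, where $i$ is the colour of the root of $\tau$. Then, for all $s,u,t\in[0,1]$,
\begin{equation}\label{eq:chen}
X^\tau_{st}-X^\tau_{su}=\sum_{\vt\subseteq\tau}Z^{\tau\setminus\vt}_{su}X^\vt_{ut}.
\end{equation}
\end{definition}

If $p<2$, a lift is just the path $x$. If $\al=0$, then $Z=X$ and a lift is a branched rough path in the sense of \cite{Gu2}, extended to $s>t$ by taking inverses. In general the lift prescribes the values of the integrals
\begin{equation}\label{eq:canonical}
X^{[\tau_1,\dots,\tau_m]_i}_{st}=\int_s^tZ^{\tau_1}_{su}\cdots Z^{\tau_m}_{su}\,dx^i_u,\qquad s\le t .
\end{equation}

\begin{lemma}\label{lem:lift}
If $\tn{X}\le M$, then for every interval $I$ containing $s$ and every $t$,
\begin{equation}\label{eq:lift}
[X^\tau_{s\cdot}]_I\lesssim M^{|\tau|}|I|^{\al+|\tau|\rho},\qquad|Z^\tau_{st}|\lesssim M^{|\tau|}|t-s|^{|\tau|\rho}.
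\end{equation}
If also $\tn{\tilde X}\le M$ and $\norm{X^\tau-\tilde X^\tau}_{\al+|\tau|\rho}\le\Delta M^{|\tau|}$ for all $\tau$, then $X-\tilde X$ and $Z-\tilde Z$ satisfy (\ref{eq:lift}) with an extra factor $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $|\tau|$. For $u,t\in I$, each term on the right of (\ref{eq:chen}) is $\lesssim M^{|\tau|}|I|^{(|\tau|-1)\rho}|t-u|^\ga$. This is the first bound. The second follows from (\ref{eq:schauder}) with $\ze=\al+|\tau|\rho\le1$, applied to the pair $(s\wedge t,s\vee t)$. For differences, expand each product in (\ref{eq:chen}) by changing one factor at a time.
\end{proof}

Apply $k_i$ to (\ref{eq:chen}) in the variable $t$. This gives $Z^\tau_{st}=Z^\tau_{su}+\sum_{\vt\subseteq\tau}Z^{\tau\setminus\vt}_{su}Z^\vt_{ut}$. With (\ref{eq:chen}) and (\ref{eq:lift}), it shows that $X$ and $Z$ are jointly continuous in $(s,t)$. Taking products, we also get, for every trunk $\vt'$ of $\tau$,
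\begin{equation}\label{eq:chenZ}
Z^{\tau\setminus\vt'}_{st}=\sum_{\vt'\subseteq\vt\subseteq\tau}Z^{\tau\setminus\vt}_{su}Z^{\vt\setminus\vt'}_{ut}.
\end{equation}

Lifts can be built one level at a time. The last assertion of the next lemma adapts the extension theorem of Lyons and Victoir \cite{LV}; see also \cite{BZ}.

\begin{lemma}\label{lem:build}
Let $2\le m\le N$. Assume that $X$ satisfies Definition \ref{def:lift} on trees with fewer than $m$ vertices, with norm at most $M$. For $|\tau|=m$ and a continuous path $\xi$, set $\ze=\al+m\rho$ and
$$H_{sut}=\sum_{\vt\subsetneq\tau}Z^{\tau\setminus\vt}_{su}X^\vt_{ut},\qquad X^\tau_{st}=(\der\xi)_{st}-H_{0st}.$$
Then (\ref{eq:chen}) holds for $\tau$. If $|X^\tau_{st}|\le L|t-s|^\ze$ for all dyadic intervals $[s,t]$, then $\norm{X^\tau}_\ze\lesssim L+M^m$ and $X^\tau_{s\cdot}$ is $\ga$-H\"older. If $\ze<1$, one can choose $\xi$ so that $L\lesssim M^m$.
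\end{lemma}

\begin{proof}
The proof is given in the Appendix.
\end{proof}

In particular, if $p\notin\N$, every $x\in\cac_1^\ga$ has a lift with $\tn{X}\lesssim\norm{x}_\ga$.

If $x$ is continuously differentiable, take for $\tau=[\tau_1,\dots,\tau_j]_i$ the path
\begin{equation}\label{eq:xi}
\xi_t=\int_0^tZ^{\tau_1}_{0u}\cdots Z^{\tau_j}_{0u}\,dx^i_u .
\end{equation}
Expand the integrand by (\ref{eq:chenZ}) at the times $(0,s,u)$, with $\vt'$ the root. By induction the terms with $\vt\ne\tau$ integrate over $[s,t]$ to $H_{0st}$. Hence (\ref{eq:canonical}) holds, and we obtain a lift, which we call canonical.

\section{The general case}\label{sec:general}

Throughout this section Hypothesis \ref{hyp} holds with $\nu>p-1$, and $X$ is a lift of $x$.

\subsection{Controlled processes}

For $s\in[0,1]$, $g\in E^\nu$ and $\tau=[\tau_1,\dots,\tau_m]_i$, define recursively
$$g^s_\tau(y)=D^mg_i(y)\big(f^s_{\tau_1}(y),\dots,f^s_{\tau_m}(y)\big),$$
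where $f^s_\tau$ stands for $g^s_\tau$ with $g=f(s,\cdot)$. The map $g\mapsto g^s_\tau$ is linear and involves derivatives of order at most $|\tau|-1\le N-1<\nu$. Hence
\begin{equation}\label{eq:gtau}
\norm{g^s_\tau}_{\cac_b^{\nu+1-|\tau|}}\lesssim\norm{g}_{E^\nu},\qquad\norm{g^u_\tau-g^s_\tau}_{\cac_b^{\nu+1-|\tau|}}\lesssim|u-s|\,\norm{g}_{E^\nu}.
\end{equation}
Since $\si$ need not be a product, we construct the integrals $\int g(y)\,dx$ for all $g$ at once. Let $F$ be the Banach space of bounded linear maps from $E^\nu$ to $\R^d$, and write $g\cdot w$ for the value of $w\in F$ at $g$. Define $W_{st}(y)\in F$ and $\Phi_{st}(y)\in\R^d$ by
$$g\cdot W_{st}(y)=\sum_{\tau\in\ct}\frac{g^s_\tau(y)}{S(\tau)}X^\tau_{st},\qquad\Phi_{st}(y)=y+\sum_{|\tau|<N}\frac{f^s_\tau(y)}{S(\tau)}Z^\tau_{st}.$$

\begin{definition}\label{def:sol}
Let $\theta>1-\ga$ and $\theta\ge\rho$. A path $y$ is controlled with exponent $\theta$ if its remainder $R_{st}=y_t-\Phi_{st}(y_s)$ is $O(|t-s|^\theta)$ uniformly in $s\le t$. A solution of (\ref{eq:volterra}) is a path which is controlled with some such exponent and satisfies $y_0=a_0$ and, for $t>0$,
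\begin{equation}\label{eq:sol}
y_t=a_t+\lim_{c\uparrow t}\ \lim_{|\Pi|\to0}\sum_{[u,v]\in\Pi}\si(t,u,\cdot)\cdot W_{uv}(y_u),
\end{equation}
where $\Pi$ runs over the partitions of $[0,c]$.
\end{definition}

For a canonical lift, $X^\tau_{uv}=O(|v-u|^{1+\rho})$ when $|\tau|\ge2$, so (\ref{eq:sol}) is the classical equation.

\smallskip\noindent
\textbf{Notations.} We fix $M\ge1$ such that $\tn{X}\le M$ and $\norm{a}_\eta\le M$. Tildes refer to a second pair $(\tilde a,\tilde X)$ with the same bounds and the same $\si$, and
$$\Delta=|a_0-\tilde a_0|+\norm{a-\tilde a}_\eta+\max_{\tau\in\ct}\norm{X^\tau-\tilde X^\tau}_{\al+|\tau|\rho}.$$
The exponent $\theta_*=\min(\eta,N\rho)\le1-\al$ is allowed in Definition \ref{def:sol}, and we may always assume $\theta\le\theta_*$. Since $\theta/\rho>p-1$, we can fix $q$ with
$$p-1<q\le\min(\theta/\rho,\nu),\qquad\text{and}\quad q\le\nu-1\ \text{ if }\nu>p .$$
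Then $N-1<q\le N$ and $\mu:=\ga+q\rho>1$.

A \emph{scale} is a number $\ell\in\{1,\frac12,\frac14,\dots\}$ such that $\ep:=M\ell^\rho\le1$. Lengths measured in units of $\ell$ carry a bar: $\bar h=h/\ell$ and $\bar I=|I|/\ell$. For $s\in I$ and $h=|t-s|$, Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:scaled}
[X^\tau_{s\cdot}]_I\lesssim\ep\ell^\al\bar I^{\,\al+|\tau|\rho}\le\ep\ell^\al(\bar I^{\,\ga}+\bar I),\qquad|Z^\tau_{st}|\lesssim\ep\bar h^{|\tau|\rho}.
\end{equation}
The same bounds hold for differences, with a factor $\Delta$. No implicit constant depends on $M$ or $\ell$.

\smallskip

The next two lemmas contain all the nonlinear estimates. The first describes the effect of moving the base point of $W$. The second says that $\si$ maps $W$ to $\Phi$, up to a small error. Both are proved in the Appendix.

\begin{lemma}\label{lem:coh}
Let $|I|\le\ell$, let $s\le u$ be in $I$, and let $y'=\Phi_{su}(y)+R$ with $y\in\R^d$ and $|R|\le\bar I^{\,\theta}$. Then the path $\Gamma=W_{s\cdot}(y)-W_{u\cdot}(y')$ satisfies
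$$[\Gamma]_I\lesssim\ep\ell^\al\bar I^{\,\mu}.$$
If $\nu>p$ and $\tilde\Gamma$ is defined in the same way from $\tilde X,\tilde y,\tilde R$, then
$$[\Gamma-\tilde\Gamma]_I\lesssim\ep\ell^\al\bar I^{\,\mu}\big(\Delta+|y-\tilde y|+\bar I^{\,-\theta}|R-\tilde R|\big).$$
\end{lemma}

\begin{lemma}\label{lem:Q}
Set $Q_{st}(y)=y+\der\big(\si W_{s\cdot}(y)\big)_{st}-\Phi_{st}(y)$. If $0<h=t-s\le2\ell$, then $|Q_{st}(y)|\lesssim\ep\bar h^{\theta_*}$. If moreover $\nu>p$, then $|Q_{st}(y)-\tilde Q_{st}(\tilde y)|\lesssim\ep\bar h^{\theta_*}(\Delta+|y-\tilde y|)$.
\end{lemma}

Let $y$ be a controlled path and $A_{st}=W_{st}(y_s)$. For $\ell$ small enough we have $|R_{su}|\le((u-s)/\ell)^\theta$ for all $s\le u$. Since
\begin{equation}\label{eq:deltaA}
(\der A)_{suv}=\der(A_{s\cdot}-A_{u\cdot})_{uv},
\end{equation}
Lemmas \ref{lem:coh} and \ref{lem:sewing} provide a $\ga$-H\"older path $w^y$ in $F$ with $w^y_0=0$ and $(\der w^y)_{uv}=A_{uv}+O(|v-u|^\mu)$ for $u\le v$. The limits in (\ref{eq:sol}) therefore exist, and the equation reads
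$$y=a+\si w^y .$$

\subsection{Solving Volterra equations}

Let $D_m=2^{-m}\N\cap[0,1]$. The Euler scheme $(y^m,w^m)$ starts from $y^m_0=a_0$ and $w^m_0=0$. For consecutive points $u<v$ of $D_m$ it is given by
\begin{equation}\label{eq:euler}
w^m_t=w^m_u+W_{ut}(y^m_u),\qquad y^m_t=a_t+(\si w^m)_t,\qquad t\in[u,v].
\end{equation}
The scheme is explicit, because $(\si w^m)_t$ only involves $w^m$ on $[0,t]$.

\begin{theorem}\label{thm:main}
Let $0\le\al<\ga<1$, assume Hypothesis \ref{hyp}, and let $X$ be a lift of $x$. Let $M\ge\max(1,\tn{X},\norm{a}_\eta)$.

\smallskip\noindent
{\rm(1)} If $\nu>p-1$, equation (\ref{eq:volterra}) has a solution on $[0,1]$. Every solution is controlled with exponent $\theta_*$ and satisfies
\begin{equation}\label{eq:bound}
|y_t-y_s|\le C\big(M|t-s|^\rho+M^p|t-s|^{1-\al}\big),\qquad s,t\in[0,1].
\end{equation}

\noindent
{\rm(2)} If $\nu>p$, the solution is unique and is the uniform limit of $y^m$. If $\tilde y$ is the solution for data $(\tilde a,\tilde X)$ with the same bound $M$, then
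\begin{equation}\label{eq:lip}
\norm{y-\tilde y}_\infty+\norm{y-\tilde y}_\rho\le\exp(CM^{1/\rho})\,\Delta .
\end{equation}
The constant $C$ depends only on $\al,\ga,\eta,\nu,d,n$ and the norms of $k,f,\chi$.
\end{theorem}

The proof is split into three propositions. The first shows that a bound on the remainder at scale $\ell$ improves itself.

\begin{proposition}[A priori estimate]\label{prop:key}
Let $\ell$ be a scale. Let $(y,w,D)$ be either $(y,w^y,[0,1])$ for a solution $y$, or $(y^m,w^m,D_m)$ with $2^{-m}\le\ell$. Let $t\in D$ and assume that
\begin{equation}\label{eq:P}
|R_{su}|\le\Big(\frac{u-s}{\ell}\Big)^{\theta}\qquad\text{for all }s\le u<t\text{ in }D\text{ with }u-s\le\ell .
\end{equation}
Then, for a constant $c_0$ independent of $M,\ell,m,t$ and $y$,
\begin{align}
[w]_I&\le c_0\,\ep\ell^\al(\bar I^{\,\ga}+\bar I)&&\text{for every interval }I\subset[0,t],\label{eq:w}\\
|R_{st}|&\le c_0\,\ep\,\bar h^{\theta_*}&&\text{for }s\in D\text{ with }0<h=t-s\le2\ell .\label{eq:R}
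\end{align}
\end{proposition}

\begin{proof}
Set $A_{su}=W_{su}(y_s)$. By (\ref{eq:gtau}) and (\ref{eq:scaled}),
\begin{equation}\label{eq:A1}
[A_{s\cdot}]_I\lesssim\ep\ell^\al(\bar I^{\,\ga}+\bar I)\qquad\text{if }s\in I .
\end{equation}
By (\ref{eq:P}) and Lemma \ref{lem:coh},
\begin{equation}\label{eq:A2}
[A_{s\cdot}-A_{u\cdot}]_I\lesssim\ep\ell^\al\bar I^{\,\mu}\qquad\text{if }|I|\le\ell\text{ and }s,u\in I\cap D\cap[0,t).
\end{equation}

\smallskip\noindent
{\it Step 1: Short intervals.} Let $I\subset[0,t]$ have its endpoints in $D$ and length at most $\ell$, and let $s\in I\cap D$ with $s<t$. For $u<v$ in $I\cap D$, relations (\ref{eq:deltaA}), (\ref{eq:A2}) and Lemma \ref{lem:sewing} give
\begin{equation}\label{eq:sewn}
|(\der w)_{uv}-A_{uv}|\lesssim\ep\ell^\al\Big(\frac{v-u}{\ell}\Big)^\mu .
\end{equation}
Now write
$$\der(w-A_{s\cdot})_{uv}=\big((\der w)_{uv}-A_{uv}\big)+\der(A_{u\cdot}-A_{s\cdot})_{uv}.$$
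By (\ref{eq:sewn}) and (\ref{eq:A2}), this is $\lesssim\ep\ell^\al\bar I^{\,\mu}((v-u)/|I|)^\ga$.

For the Euler scheme we must also consider points outside the grid. On a cell with left endpoint $u$, the paths $w-A_{s\cdot}$ and $A_{u\cdot}-A_{s\cdot}$ differ by a constant, so (\ref{eq:A2}) gives the same estimate inside the cell. Any increment is the sum of at most one increment between grid points and two increments inside cells. In both cases, therefore,
\begin{equation}\label{eq:short}
[w-A_{s\cdot}]_I\lesssim\ep\ell^\al\bar I^{\,\mu}.
\end{equation}

\smallskip\noindent
{\it Step 2: Long intervals.} By (\ref{eq:short}) and (\ref{eq:A1}), the $\ga$-H\"older constant of $w$ on each interval $[j\ell,(j+1)\ell]\cap[0,t]$ is $\lesssim\ep\ell^{\al-\ga}$. Summing over these intervals, we see that an increment of $w$ over a time $h$ is $\lesssim\ep\ell^\al(\bar h^\ga+\bar h)$. This proves (\ref{eq:w}).

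Use (\ref{eq:short}) when $\bar I\le1$, and (\ref{eq:w}) with (\ref{eq:A1}) when $\bar I>1$. For every $s<t$ in $D$ and every $I\subset[0,t]$ which contains $s$ and has its endpoints in $D$, we obtain
\begin{equation}\label{eq:linear}
[w-A_{s\cdot}]_I\lesssim\ep\ell^{\al-1}|I| .
\end{equation}

\smallskip\noindent
{\it Step 3: The remainder.} Since $y=a+\si w$,
\begin{equation}\label{eq:decomp}
R_{st}=(\der a)_{st}+\der\big(\si(w-A_{s\cdot})\big)_{st}+Q_{st}(y_s).
\end{equation}
The first term is at most $M\ell^\eta\bar h^\eta\le\ep\bar h^\eta$. The intervals $I_j$ of Lemma \ref{lem:kernel} contain $s$ and have their endpoints in $D$. So (\ref{eq:linear}) and (\ref{eq:schauder}) show that the second term is $\lesssim\ep\bar h^{1-\al}$. The third is estimated in Lemma \ref{lem:Q}. As $\bar h\le2$ and $\theta_*\le\min(\eta,1-\al)$, we get (\ref{eq:R}).
\end{proof}

From now on $c_0$ is the constant corresponding to $\theta=\theta_*$. We fix a constant $0<\ep_0\le\min(\frac12,\frac1{2c_0})$, and let $\ell$ be the largest scale with $\ep=M\ell^\rho\le\ep_0$. Thus
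\begin{equation}\label{eq:ell}
\ell^{-1}\le2(M/\ep_0)^{1/\rho}.
\end{equation}

\begin{proposition}[Global existence]\label{prop:exist}
Part {\rm(1)} of Theorem \ref{thm:main} holds, and every solution satisfies (\ref{eq:P}) with $\theta=\theta_*$ and $t=1$. The sequence $(y^m)$ is relatively compact for the uniform norm, and its limit points are solutions.
\end{proposition}

\begin{proof}
{\it Step 1: Compactness.} Take $\theta=\theta_*$ and $2^{-m}\le\ell$. Condition (\ref{eq:P}) is trivial for $t=2^{-m}$. If it holds at a grid point $t$, then (\ref{eq:R}) and $c_0\ep\le1$ show that it holds at the next one. So it holds on the whole grid. By (\ref{eq:w}), the sequence $(w^m)$ is bounded in $\cac_1^\ga$. By (\ref{eq:schauder}), the sequence $(y^m)$ is bounded in $\cac_1^\rho$, and hence relatively compact.

\smallskip\noindent
{\it Step 2: Passage to the limit.} Let $y^m\to y$ uniformly along a subsequence. The bound (\ref{eq:P}) passes to the limit at dyadic times, and then to all times by continuity. Thus $y$ is controlled. Let $2^{-j}\le\ell$, $t\in D_j$ and $m\ge j$. Summing (\ref{eq:sewn}) over the cells $[u,v]\subset[0,t]$ of $D_j$ gives
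$$\Big|w^m_t-\sum_{[u,v]}W_{uv}(y^m_u)\Big|\lesssim\ell^{\al-\mu}2^{-j(\mu-1)} .$$
By (\ref{eq:gtau}), each $W_{uv}$ is continuous from $\R^d$ to $F$. Letting $m\to\infty$ and then $j\to\infty$, we find that $w^m_t\to w^y_t$ for dyadic $t$. The uniform H\"older bound extends this to all $t$. Dominated convergence in (\ref{eq:ibp}) now gives $(\si w^m)_t\to(\si w^y)_t$, so $y$ is a solution.

\smallskip\noindent
{\it Step 3: Bound on an arbitrary solution.} Let $y$ be a solution, controlled with some exponent $\theta\le\theta_*$. It satisfies (\ref{eq:P}) at every sufficiently small scale. By (\ref{eq:R}) it is controlled with exponent $\theta_*$, so we may take $\theta=\theta_*$. Suppose that (\ref{eq:P}) holds at a scale $\ell'<\ell$. Then (\ref{eq:R}) gives, for $h=t-s\le2\ell'$,
$$|R_{st}|\le\tfrac12(h/\ell')^{\theta}\le\big(h/(2\ell')\big)^{\theta}.$$
This is (\ref{eq:P}) at the scale $2\ell'$. After finitely many steps we reach the scale $\ell$. Now (\ref{eq:w}), (\ref{eq:ell}) and $1-\al=p\rho$ give
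$$[w^y]_I\lesssim\ell^{-\rho}|I|^\ga+\ell^{-p\rho}|I|\lesssim M|I|^\ga+M^p|I| .$$
Inequality (\ref{eq:bound}) follows from (\ref{eq:schauder}) and $\norm{a}_\rho\le M$.
\end{proof}

\begin{proposition}[Uniqueness and stability]
Part {\rm(2)} of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $y$ and $\tilde y$ be any solutions for the two sets of data, and take $\theta=\theta_*$. Set
$$U(t)=\Delta+\sup_{u\le t}|y_u-\tilde y_u|,\qquad V(t)=\sup_{\substack{s<u\le t\\u-s\le\ell}}\frac{|R_{su}-\tilde R_{su}|}{((u-s)/\ell)^\theta}.$$
Both functions are nondecreasing, and $V\le2$ by Proposition \ref{prop:exist}.

\smallskip\noindent
{\it Step 1: The remainders.} Since $\nu>N$, the functions $g^s_\tau$ are Lipschitz. On subintervals of $[0,t]$, the difference $A-\tilde A$ therefore satisfies (\ref{eq:A1}) with an extra factor $U(t)$. By Lemma \ref{lem:coh} it satisfies (\ref{eq:A2}) with an extra factor $U(t)+V(t)$. Steps 1 and 2 of Proposition \ref{prop:key} use only these two bounds and Lemma \ref{lem:sewing}, and $w^y-w^{\tilde y}$ is the limit of the Riemann sums of $A-\tilde A$. Hence, for $s\in I\subset[0,t]$ with $s<t$,
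$$\big[(w^y-A_{s\cdot})-(w^{\tilde y}-\tilde A_{s\cdot})\big]_I\lesssim\ep\ell^{\al-1}|I|\,\big(U(t)+V(t)\big).$$
Subtract the two decompositions (\ref{eq:decomp}). We bound the first term by $\Delta h^\eta\le\ep\Delta\bar h^\eta$, the second by (\ref{eq:schauder}), and the third by Lemma \ref{lem:Q}. This gives $V(t)\le c_1\ep(U(t)+V(t))$, with $c_1$ independent of $\ep_0$. If $c_1\ep_0\le1/2$, then $V(t)\le2c_1\ep U(t)$.

\smallskip\noindent
{\it Step 2: Iteration.} Let $0<h=t-s\le\ell$. The identity $y_t=\Phi_{st}(y_s)+R_{st}$, the bounds (\ref{eq:scaled}) and Step 1 yield
\begin{equation}\label{eq:diff}
|\der(y-\tilde y)_{st}|\le c_2\,\ep\,\bar h^\rho\,U(t).
\end{equation}
If $c_2\ep_0\le1/2$, it follows that $U(s+\ell)\le U(s)+\frac12U(s+\ell)$. Since $U(0)\le2\Delta$, we get $U(1)\le2^{1+1/\ell}\Delta$. Use (\ref{eq:diff}) for $h\le\ell$ and the uniform bound for $h>\ell$. We obtain $\norm{y-\tilde y}_\rho\le2\ell^{-\rho}U(1)$, and (\ref{eq:lip}) follows from (\ref{eq:ell}). Taking $\Delta=0$ proves uniqueness. The convergence of the whole sequence $(y^m)$ then follows from Proposition \ref{prop:exist}.
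\end{proof}

\section{Particular cases}\label{sec:cases}

\subsection{The Young singular case}

When $p<2$ we have $\Phi_{st}(y)=y$, and the sums in (\ref{eq:sol}) are ordinary Riemann sums. By Remark \ref{rem:examples}, Theorem \ref{thm:main} then needs no structural assumption on $\si$.

\begin{corollary}
Let $\al>0$, $2\ga-\al>1$, $x\in\cac_1^\ga$, $a\in\cac_1^{\ga-\al}$ and $\si\in\ck^\al(E^\nu)$. Understand the integral in (\ref{eq:volterra}) as an improper Young integral. Then there is a global solution in $\cac_1^{\ga-\al}$ if $\nu>\frac{1-\ga}{\ga-\al}$, and it is unique if $\nu>\frac{1-\al}{\ga-\al}$.
\end{corollary}

This applies to almost every path of a fractional Brownian motion with Hurst parameter $H>(1+\al)/2$.

\subsection{The rough case}

\begin{corollary}
Let $\ga\in(0,1)$, $\nu>1/\ga$, $a\in\R^d$ and $\si\in\cac_b^{\nu+1}(\R^{2+d};\R^{d,n})$. For every $\ga$-H\"older branched rough path $X$, equation (\ref{eq:volterra}) has a unique global solution, and $\norm{y}_\ga\lesssim1+\tn{X}^{1/\ga}$.
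\end{corollary}

\begin{proof}
Add time as a coordinate $y^0$ of the unknown. The path $a$ becomes $t\mapsto(t,a)$, and the coefficient becomes $f(t,(y^0,y)):=(0,\si(t,y^0,y))$, which does not depend on $u$. Fix $\nu'\in(1/\ga,\nu)$. The derivative $\partial_tf$ is bounded in $E^\nu$ and continuous for the uniform norm. By interpolation it is continuous in $E^{\nu'}$. Write $f(t)=f(u)+\chi(t,u)$. Then $\chi\in\ck^{-1}(E^{\nu'})$, so Hypothesis \ref{hyp} holds with $\al=0$ and any $\eta$ close enough to $1$. Theorem \ref{thm:main} applies.
\end{proof}

For $1/3<\ga<1/2$ and $\nu=2+\ka$, these are the assumptions of \cite[Theorem 5.6]{DT1}, once the bounded coefficient considered there is extended from $[0,1]^2\times\R^d$ to $\R^{2+d}$. A lift is then a L\'evy area. We can take $\theta_*=2\ga$, so that $(\der y)_{st}=\si(s,s,y_s)(\der x)_{st}+O(|t-s|^{2\ga})$, and (\ref{eq:sol}) is the integral used in \cite{DT1}. Thus the local solution constructed there extends uniquely to the whole interval. The corollary also applies to the fractional Brownian motion with $H>1/4$, whose geometric rough path \cite{CQ} defines a branched one.

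\subsection{The Brownian case}

The following lift corresponds to the It\^o model, which is used for the fractional kernel in \cite{BFGMS}.

\begin{corollary}
Let $x$ be a Brownian motion and $0\le\al<\ga<1/2$. Assume Hypothesis \ref{hyp} with $\nu>p$. Then (\ref{eq:canonical}), read in the It\^o sense, defines a lift such that $\tn{X}$ has all moments. The solution given by Theorem \ref{thm:main} is adapted and solves (\ref{eq:volterra}) in the It\^o sense.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:build} inductively, with the It\^o integral (\ref{eq:xi}). Then $X_{st}$ and $Z_{st}$ depend only on $x$ up to time $s\vee t$. The factors $Z_{0s}$ can therefore be taken out of integrals over $[s,t]$, and the proof of (\ref{eq:canonical}) remains valid. The Burkholder--Davis--Gundy inequality and (\ref{eq:lift}) give, for $s\le t$ and $r\ge2$,
$$\norm{X^\tau_{st}}_{L^r}\le C_r|t-s|^{\frac12+(|\tau|-1)\rho}=C_r|t-s|^{\ze+\frac12-\ga}.$$
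Summing $r$-th moments over all dyadic intervals, with $r$ large, shows that the best constant $L$ in Lemma \ref{lem:build} has all moments. This completes the induction.

The scheme (\ref{eq:euler}) is adapted, so its limit $y$ is adapted. In (\ref{eq:sol}), the terms with $|\tau|\ge2$ are martingale differences with total variance $O(|\Pi|^{2\rho})$. The other terms converge to the It\^o integral over $[0,c]$. Since $\al<1/2$, this integral converges in $L^2$ as $c\uparrow t$.
\end{proof}

\section{Optimality}\label{sec:sharp}

In this section $d=n=2$, and we consider the system
\begin{equation}\label{eq:system}
y^1_t=\int_0^t(t-u)^{-\al}\,dx^1_u,\qquad y^2_t=\int_0^t(t-u)^{-\al}\psi(y^1_u,y^2_u)\,dx^2_u .
\end{equation}
Thus $a=0$, $\chi=0$, $f_1=(1,0)$ and $f_2=(0,\psi)$. Note that Definition \ref{def:sol} makes sense as soon as $\nu>N-1$.

\begin{theorem}\label{thm:sharp}
Let $0\le\al<\ga<1$ with $p\notin\N$.

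\smallskip\noindent
{\rm(1)} There are a smooth $\psi$, bounded with all its derivatives, a constant $c>0$, and lifts with $\tn{X}\le M$ for arbitrarily large $M$, such that the solution of (\ref{eq:system}) satisfies $y^2_1\ge cM^p$.

\smallskip\noindent
{\rm(2)} For every $\nu\in(N-1,p-1)$ there are $\psi\in\cac_b^\nu$ and a lift for which (\ref{eq:system}) has no solution on any interval $[0,t]$ with $t>0$.

\smallskip\noindent
{\rm(3)} For every $\nu<p$ there are $\psi\in\cac_b^\nu$ and a lift for which (\ref{eq:system}) has two solutions.
\end{theorem}

\begin{proof}
{\it Step 1: A family of lifts.} Set $\ze=\al+N\rho<1$. Let $z\in\cac_1^\rho$ and $\xi\in\cac_1^\ze$ be real paths with $z_0=0$. Put $x^1=z$ if $\al=0$, and otherwise
$$x^1_t=\frac{\sin\pi\al}{\pi}\int_0^t(t-u)^{\al-1}z_u\,du .$$
We use two classical facts \cite[\S3.1 and \S13.1]{SKM}. Fractional integration of order $\al$ maps $\rho$-H\"older paths vanishing at $0$ boundedly into $\cac_1^{\rho+\al}$ when $\rho+\al<1$. It is inverted by the Marchaud derivative, which by (\ref{eq:ibp}) is $g\mapsto k_1g/\Gamma(1-\al)$ on paths vanishing at $0$. Hence $\norm{x^1}_\ga\lesssim\norm{z}_\rho$ and $k_1x^1=z$.

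On trees whose vertices all have colour $1$, define $X$ by Lemma \ref{lem:build}. Let $\tau_*=[\bullet_1,\dots,\bullet_1]_2$ have $N$ vertices. Set $X^{\tau_*}=\der\xi$, and $X^\tau=0$ for every other tree containing the colour $2$. If $\tau$ contains this colour and $\vt\subsetneq\tau$, then either $\vt$ or a tree of $\tau\setminus\vt$ contains it and has fewer than $N$ vertices. The corresponding term of (\ref{eq:chen}) vanishes. So $X$ is a lift, and
$$\tn{X}\lesssim\norm{z}_\rho+\norm{\xi}_\ze^{1/N}.$$
Since $f_1$ is constant, only $\bullet_1$ and $\tau_*$ contribute to (\ref{eq:sol}). The system becomes
\begin{equation}\label{eq:reduced}
y^1=z,\qquad y^2_t=\int_0^t(t-u)^{-\al}\Psi(z_u,y^2_u)\,d\xi_u,\qquad\Psi=\frac{\partial_1^{N-1}\psi}{(N-1)!},
\end{equation}
where the integral is a limit of Riemann sums as in (\ref{eq:sol}). Every path $(z,y^2)$ with $y^2\in\cac_1^{1-\al}$ is controlled. Indeed, its remainder is $(0,\der y^2)$ if $N\ge2$, and we can take $\theta=\rho$ if $N=1$.

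\smallskip\noindent
{\it Step 2: Growth.} Take $\psi=(y^1)^N/N$ for $|y^1|\le2$, so that $\Psi=y^1$ there. For $\omega\in2\pi\N$, let $z_t=\sin\omega t$ and $\xi_t=\omega^{-\al}(1-\cos\omega t)$. Then $\tn{X}\lesssim\omega^\rho$, while
$$y^2_1=\omega^{1-\al}\int_0^1(1-u)^{-\al}\sin^2(\omega u)\,du\ge\tfrac12\,\omega^{p\rho}.$$
Letting $\omega\to\infty$ proves (1).

\smallskip\noindent
{\it Step 3: Non-existence.} Let $B\ge1$ be an integer and let $L\ge1$. For $j\ge1$, put $\omega_j=2\pi2^{Bj}$ and define, on $P_j=[2^{-j},2^{1-j}]$,
$$z_t=\omega_j^{-\rho}\sin\omega_jt,\qquad\xi_t=L\,\omega_j^{-\ze}(1-\cos\omega_jt).$$
Set $z_0=\xi_0=0$. Both paths vanish at the endpoints of each $P_j$, and their H\"older constants on $P_j$ are bounded in $j$. So $z\in\cac_1^\rho$ and $\xi\in\cac_1^\ze$. Let $\la=\nu-N+1>0$. Since $1-\ze-\la\rho=(p-1-\nu)\rho$, we have
\begin{equation}\label{eq:resonance}
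(z_t)_+^\la\,\dot\xi_t=L\,\omega_j^{(p-1-\nu)\rho}(\sin\omega_jt)_+^{1+\la}\ \text{ on }P_j,\qquad\int_{P_j}z_+^\la\,d\xi=c_\la L\,2^{-j}\omega_j^{(p-1-\nu)\rho},
\end{equation}
with $c_\la>0$.

Let $N-1<\nu<p-1$ and take $\psi=(y^1)_+^\nu$ for $|y^1|\le2$. There $\Psi=c_\nu(y^1)_+^\la$ with $c_\nu>0$. If $B(p-1-\nu)\rho>1$, the integrals in (\ref{eq:resonance}) tend to infinity. Consider partitions whose first interval is $[0,2^{-j}]$ and which are sufficiently fine after it. Along them the Riemann sums in (\ref{eq:reduced}) tend to infinity, whatever $y^2$ is. This proves (2).

\smallskip\noindent
{\it Step 4: Non-uniqueness.} We may assume $N<\nu<p$. Keep $z$ and $\xi$ as in Step 3. Let $\phi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Set
$$\psi(y)=(y^1)^\nu\phi(y^2/y^1)\ \text{ if }y^1>0,\qquad\psi(y)=0\ \text{ if }y^1\le0 .$$
Near any point other than the origin, $\psi$ is either smooth or equal to $(y^1)_+^\nu$. It is also homogeneous of non-integer degree $\nu$. Hence it is of class $\cac^\nu$ on bounded sets. Moreover $\Psi(y^1,0)=0$, and $\Psi(y)=c_\nu(y^1)_+^\la$ whenever $y^2\ge y^1$.

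The path $(z,0)$ solves (\ref{eq:reduced}). For a second solution, set
$$Y_t=c_\nu\int_0^t(t-u)^{-\al}(z_u)_+^\la\,\dot\xi_u\,du .$$
By (\ref{eq:resonance}), the function $z_+^\la\dot\xi$ is bounded and nonnegative, so $Y\in\cac_1^{1-\al}$. For $t\in P_j$, keeping only the contribution of $P_{j+1}$ gives
$$Y_t\ge c\,L\,2^{-j}\omega_j^{(p-\nu)\rho}\,\omega_j^{-\rho},$$
where $c>0$ depends on $B$ but not on $j$ or $L$. Choose $B$ with $B(p-\nu)\rho\ge1$, and then $L\ge1/c$. We get $Y_t\ge\omega_j^{-\rho}\ge z_t$. Thus $Y$ is positive on $(0,1]$ and $\Psi(z,Y)=c_\nu z_+^\la$.

This last path is $\rho$-H\"older because $\la>1$, and $\rho+\ze>1$. The Riemann sums in (\ref{eq:reduced}) therefore converge to a Young integral. It agrees with the Lebesgue integral on intervals away from $0$, and so, by continuity, on intervals starting at $0$. Hence $(z,Y)$ is a second solution. Finally, multiply $\psi$ by a smooth cutoff equal to $1$ near both trajectories.
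\end{proof}

\begin{remark}
For $p>2$ the theorem proves optimality in the class of all lifts. We do not claim that the lifts of Step 1 are limits of canonical ones. For $p<2$ the examples are ordinary Young equations, with $x^2=\xi$. They show in particular that one bounded derivative of $\psi$, which is the assumption stated in \cite[Theorem 4.6]{DT1}, does not ensure uniqueness. The proof given there uses a second derivative.
\end{remark}

\section{Appendix}

We prove here the three lemmas left aside in Sections \ref{sec:alg} and \ref{sec:general}.

\begin{proof}[Proof of Lemma \ref{lem:build}]
By (\ref{eq:chen}) and (\ref{eq:chenZ}), which here involve only smaller trees, both $H_{0st}-H_{0su}$ and $H_{0ut}$ are sums of the terms
$$Z_{0s}^{\tau\setminus\vt}Z_{su}^{\vt\setminus\vt'}X^{\vt'}_{ut},\qquad\vt'\subseteq\vt\subseteq\tau .$$
The first sum is restricted to $\vt\ne\tau$ and the second to $\vt'\ne\tau$. Hence $(\der X^\tau)_{sut}=H_{0ut}-(H_{0st}-H_{0su})=H_{sut}$, which is (\ref{eq:chen}). Lemma \ref{lem:lift} gives
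\begin{equation}\label{eq:H}
|H_{sut}|\lesssim M^m\big(|u-s|+|t-u|\big)^{\ze-\ga}|t-u|^\ga .
\end{equation}

Let $s<t$ be dyadic rationals, and let $u$ be a dyadic rational of lowest generation in $[s,t]$. There are points $u=u_0<\dots<u_r=t$ which delimit dyadic intervals of strictly decreasing lengths. Then $t-u_j\le2(u_{j+1}-u_j)$, and
$$|X^\tau_{ut}|\le\sum_{j<r}\big(|X^\tau_{u_ju_{j+1}}|+|H_{u_ju_{j+1}t}|\big)\lesssim(L+M^m)|t-u|^\ze .$$
The interval $[s,u]$ is treated symmetrically, and one more use of (\ref{eq:H}) bounds $X^\tau_{st}$. The bound extends to all $s<t$ by continuity, and to the reverse order because $X^\tau_{ts}=-X^\tau_{st}-H_{sts}$. The H\"older continuity of $X^\tau_{s\cdot}$ follows from (\ref{eq:chen}) and (\ref{eq:H}).

Now let $\ze<1$. Choose $\xi_0$ and $\xi_1$ so that $X^\tau_{01}=0$. At the midpoint $u$ of a dyadic interval $[s,t]$, choose $\xi_u$ so that $X^\tau_{su}=X^\tau_{ut}$. Their common value is $\frac12(X^\tau_{st}-H_{sut})$. If $L_j$ is the best constant for the intervals of generation $j$, then $L_{j+1}\le2^{\ze-1}(L_j+CM^m)$. Hence $\sup_jL_j\lesssim M^m$. The previous paragraph and (\ref{eq:H}) show that $\xi$ is $\ga$-H\"older on the dyadic rationals, so it extends continuously.
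\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coh}]
Fix $g$ in the unit ball of $E^\nu$ and set $b_\tau=f^s_\tau(y)Z^\tau_{su}/S(\tau)$.

\smallskip\noindent
{\it Step 1: An algebraic identity.} We claim that, for all $t$,
\begin{equation}\label{eq:butcher}
g\cdot\big(W_{st}(y)-W_{su}(y)\big)=\sum_{\vt\in\ct}\frac{P_\vt X^\vt_{ut}}{S(\vt)},
\end{equation}
where
$$P_\vt=\sum_{j\ge0}\frac1{j!}\sum_{|\tau_1|+\dots+|\tau_j|\le N-|\vt|}D^jg^s_\vt(y)(b_{\tau_1},\dots,b_{\tau_j}).$$
This is the composition rule for Butcher series \cite[Section III.1]{HLW}, and we recall the argument. By (\ref{eq:chen}), the left side of (\ref{eq:butcher}) is
$$\sum_{\tau\in\ct}\frac{g^s_\tau(y)}{S(\tau)}\sum_{\vt\subseteq\tau}Z_{su}^{\tau\setminus\vt}X^\vt_{ut}.$$
A sum over trees with $m$ vertices, weighted by $1/S(\tau)$, equals $1/m!$ times the sum over trees on the vertex set $\{1,\dots,m\}$. Consider such a numbered tree, together with a trunk and one of the $j!$ orderings of the $j$ remaining trees. These data amount to an ordered partition of $\{1,\dots,m\}$ into blocks of sizes $m_0,\dots,m_j$, trees $\vt,\tau_1,\dots,\tau_j$ on the blocks, and for each $\tau_l$ a vertex of $\vt$ to which it is attached. There are $m!/(m_0!\cdots m_j!)$ such partitions. By the Leibniz rule, the sum of $g^s_\tau(y)$ over all attachments is $D^jg^s_\vt(y)(f^s_{\tau_1}(y),\dots,f^s_{\tau_j}(y))$. Converting the factors $1/m_l!$ back into symmetry factors proves (\ref{eq:butcher}).

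It follows that, up to an additive constant,
\begin{equation}\label{eq:Gamma}
g\cdot\Gamma=-\sum_{\vt\in\ct}\frac{G_\vt X^\vt_{u\cdot}}{S(\vt)},\qquad G_\vt=g^u_\vt(y')-P_\vt .
\end{equation}

\smallskip\noindent
{\it Step 2: Estimate of $G_\vt$.} Put $\la=\bar I^{\,\rho}\le1$, and write $Z^\tau_{su}=\la^{|\tau|}z^\tau$ and $R=\bar I^{\,\theta}r$. By (\ref{eq:scaled}), the pair $(z,r)$ lies in a fixed ball $\mathcal B$. We regard $G_\vt$ as a function of $(y,z,r)\in\R^d\times\mathcal B$. Say that such a function is $\mathcal O(c)$ if its supremum is $\lesssim c$ and, in the case $\nu>p$, its Lipschitz constant is also $\lesssim c$.

We have $b_\tau=\mathcal O(\la^{|\tau|})$ and $R=\mathcal O(\bar I^{\,\theta})$, with $\bar I^{\,\theta}\le\min(\la,\la^q)$. Hence
$$e:=y'-y=\sum_{|\tau|<N}b_\tau+R=\mathcal O(\la).$$
Let $m=N-|\vt|$ and $\ka=q-N+1\in(0,1]$, so that $m+\ka=q+1-|\vt|\le q$. By (\ref{eq:gtau}), the function $\vp=g^s_\vt$ is bounded in $\cac_b^{m+\ka}$, and in $\cac_b^{m+1+\ka}$ if $\nu>p$. Expand $\vp(y+e)$ to order $m$, and then expand the powers of $e$. This writes $G_\vt$ as a sum of terms of three kinds. We check that each is $\mathcal O(\la^{m+\ka})$.

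\smallskip\noindent
{\it Case of $(g^u_\vt-g^s_\vt)(y+e)$:} By (\ref{eq:gtau}) this is $\mathcal O(|I|)$, and $|I|\le\bar I\le\la^q$.

\smallskip\noindent
{\it Case of the monomials not contained in $P_\vt$:} These are multiples of $D^j\vp(y)(e_1,\dots,e_j)$, where $1\le j\le m$ and each $e_l$ is either $R$ or some $b_\tau$. If $R$ occurs, the term is $\mathcal O(\la^q)$. Otherwise the trees have at least $m+1$ vertices in total, and the term is $\mathcal O(\la^{m+1})$.

\smallskip\noindent
{\it Case of the Taylor remainder:} Let $\mathcal R(y,e)=\vp(y+e)-\sum_{j\le m}D^j\vp(y)e^{\otimes j}/j!$. Then $|\mathcal R|\lesssim|e|^{m+\ka}$. If $\nu>p$, Taylor's formula for $D\vp$ gives $|\partial_y\mathcal R|\lesssim|e|^{m+\ka}$ and $|\partial_e\mathcal R|\lesssim|e|^m$. Since $e=\mathcal O(\la)$, we get $\mathcal R=\mathcal O(\la^{m+\ka})$.

\smallskip\noindent
{\it Step 3: Conclusion.} We have shown that $G_\vt=\mathcal O(\bar I^{\,(q+1-|\vt|)\rho})$. By (\ref{eq:scaled}), $[X^\vt_{u\cdot}]_I\lesssim\ep\ell^\al\bar I^{\,\al+|\vt|\rho}$. The two exponents add up to $\mu$, so (\ref{eq:Gamma}) gives the first assertion. For the second, write
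$$G_\vt X^\vt-\tilde G_\vt\tilde X^\vt=(G_\vt-\tilde G_\vt)X^\vt+\tilde G_\vt(X^\vt-\tilde X^\vt).$$
Then use the Lipschitz bound on $G_\vt$, together with $|z-\tilde z|\lesssim\Delta$ and $|r-\tilde r|=\bar I^{\,-\theta}|R-\tilde R|$. All estimates are uniform in $g$, so they hold in the norm of $F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Let $\tau$ have a root of colour $i=i(\tau)$. Hypothesis \ref{hyp} gives
$$\big(\si(t,u)\big)^s_\tau(y)=k_i(t,u)f^s_\tau(y)+k_i(t,u)\phi_\tau(u)+\chi_\tau(t,u),$$
where $\phi_\tau(u)=(f(u)-f(s))^s_\tau(y)$ and $\chi_\tau(t,u)=(\chi(t,u))^s_\tau(y)$. Set $Y^\tau_v=\int_0^v\phi_\tau(u)\,d_uX^\tau_{su}$. By the definitions of $Z$ and $\Phi$,
$$Q_{st}(y)=\sum_{|\tau|=N}\frac{f^s_\tau(y)}{S(\tau)}Z^\tau_{st}+\sum_{\tau\in\ct}\frac{\der(k_{i(\tau)}Y^\tau)_{st}}{S(\tau)}+\sum_{\tau\in\ct}\frac{\der(\chi_\tau X^\tau_{s\cdot})_{st}}{S(\tau)}=:Q^1+Q^2+Q^3 .$$

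\smallskip\noindent
{\it Case of $Q^1$:} By (\ref{eq:scaled}), $|Q^1|\lesssim\ep\bar h^{N\rho}$.

\smallskip\noindent
{\it Case of $Q^2$:} The function $\phi_\tau$ has a bounded derivative and vanishes at $s$. Let $I$ contain $s$. Integration by parts, (\ref{eq:scaled}) and $|I|\le\min(1,\bar I)$ give
$$[Y^\tau]_I\lesssim|I|\,[X^\tau_{s\cdot}]_I\lesssim\ep\ell^\al\bar I .$$
Hence $|Q^2|\lesssim\ep\bar h^{1-\al}$ by (\ref{eq:schauder}).

\smallskip\noindent
{\it Case of $Q^3$:} The kernel $\chi_\tau$ is bounded in $\ck^{\ga-\eta}(\R^d)$. By (\ref{eq:kernel}) and (\ref{eq:scaled}),
$$|Q^3|\lesssim\ep\ell^{-\rho}h\sum_{j=1}^J(2^jh)^{\eta-1}+\ep\ell^{\al-1}h\sum_{j=1}^J(2^jh)^{\eta-\ga}\lesssim\ep\bar h^\eta+\ep\bar h^{1-\al}.$$
For the first sum we used $\rho\le\eta<1$. For the second we used $\ga-\eta\le\al'$ and (\ref{eq:geom}).

\smallskip

Since $\bar h\le2$, these three bounds prove the first assertion. Each term above is bilinear in $X^\tau_{s\cdot}$ and in one of $f^s_\tau(y)$, $\phi_\tau$, $\chi_\tau$. If $\nu>p$, then by (\ref{eq:gtau}) these three objects are Lipschitz functions of $y$, for the norms just used. The second assertion therefore follows from the same estimates and from (\ref{eq:scaled}) for differences.
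\end{proof}

\end{document}
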